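\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\PS}{\textnormal{PS}}
\newcommand{\QFC}{\textnormal{QFC}}
\newcommand{\DL}{\textnormal{DL}}
\newcommand{\Num}{\textnormal{Num}}
\newcommand{\Term}{\textnormal{Term}}
\newcommand{\Const}{\textnormal{Const}}
\newcommand{\Comp}{\textnormal{Comp}}
\newcommand{\LPA}{\mathcal{L}_{\PA}}
\newcommand{\LC}{\mathcal{L}_{\PA}^{+}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
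\newcommand{\val}[1]{{#1}^{\circ}}

\title{Compositional truth with propositional tautologies on both sides of the Tarski boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wcisło showed that a compositional truth predicate satisfies $\Delta_0$-induction if it makes all propositional tautologies true and is correct on quantifier-free sentences. Cieśliński recently removed the second assumption and asked what happens for satisfaction in a relational language. We prove that in this setting the truth of all tautologies is conservative over Peano Arithmetic. On the other hand, in Wcisło's original setting a single distributive law already yields $\Delta_0$-induction. We also show that his theorem holds without the regularity axiom, whichever terms are used as names in the quantifier axiom. In particular, the term-based theory of $\Delta_0$-inductive truth is not conservative.
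\end{abstract}

\section{Introduction}

Tarski's compositional clauses for a truth predicate can be added to Peano Arithmetic, $\PA$, without producing new arithmetical theorems \cite{kkl}. The resulting theory is called $\CT^-$. Once we allow $\Delta_0$-induction for the truth predicate, we obtain a theory $\CT_0$ which proves the consistency of $\PA$ \cite{wl}. Many principles which do not mention induction turn out to be equivalent to $\CT_0$.

In \cite{c10}, Cieśliński asked about the strength of propositional soundness, $\PS$, the statement that all propositional tautologies are true. Wcisło \cite{w} proved that $\CT^-+\PS$ becomes equivalent to $\CT_0$ after adding quantifier-free correctness, $\QFC$. Cieśliński \cite{c26} has now shown that $\QFC$ is redundant, and so is the regularity axiom, which allows us to interchange terms of equal value. His proof depends on the fact that putting a numeral into $S^kx$ produces another numeral. He therefore asks whether $\PS$ is conservative when added to the theory of satisfaction for a relational language \cite[Question 2]{c26}. This is the setting of the classical papers \cite{kkl} and \cite{ev}.

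Our main result is that it is conservative. Thus the conservativity of a truth principle is not invariant under definitional equivalence of base theories, an issue also raised in \cite{c26}. What matters is whether names of numbers occur inside one another. For instance, if in the quantifier axioms of Cieśliński's theory we use the names $S^a0+0$ instead of $S^a0$, the theory becomes conservative. The proof combines the chain construction of Enayat and Visser \cite{ev} with a probabilistic invariant.

We also strengthen the theorem of \cite{w} in two ways. First, in the theory considered there, which includes regularity, we can drop $\QFC$ and replace $\PS$ by one direction of the distributive law. Second, if we keep $\QFC$, the theorem holds without regularity for every choice of names. To prove this, we show that $\Delta_0$-induction is non-conservative also for the term-based quantifier axiom without regularity. This was left open in \cite{clw}; see \cite[Section 4.2]{c26}.

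We do not settle whether $\PS$ alone is conservative for the term-based axiom without regularity \cite[Question 1]{c26}.

\section{Preliminaries}

\subsection{Arithmetic}

We formulate $\PA$ in the language $\LPA=\{0,S,+,\times\}$ and refer to \cite{kaye} for the coding of syntax. Within $\PA$ we also consider the language $\LC$, which has an additional constant symbol $\dot a$ for each number $a$.

\begin{convention} \
\begin{itemize}
\item We identify expressions with their codes. The numeral $S^a0$ is written $\num a$, and the value of a closed term $t$ is written $\val t$. The value of $\dot a$ is $a$.
\item The primitive logical symbols are $\neg,\vee,\exists$. Taking $\wedge$ and $\forall$ as primitive too would not affect the results. Long disjunctions and conjunctions are grouped to the left.
\item An \df{atom} is a sentence which is an equation or begins with a quantifier. Every sentence is a Boolean combination of atoms. It is a \df{tautology} if it holds under every coded valuation of these atoms.
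\item The \df{depth} of a formula is the maximal number of nested quantifiers in it.
\item A \df{template} of a model $M$ is an $\LC$-formula $\phi(x_1,\ldots,x_k)\in M$ with $k\in\omega$. Its length, and the number of constants in it, may be nonstandard. We abbreviate $\phi(\dot a_1,\ldots,\dot a_k)$ to $\phi(\bar a)$.
\end{itemize}
\end{convention}

\begin{definition}
A \df{system of names} consists of one of the languages $\LPA$, $\LC$ and a primitive recursive set $\Nm$ of its closed terms such that, provably in $\PA$, every number is the value of a term in $\Nm$. The system is \df{flat} if, provably in $\PA$, no member of $\Nm$ is a proper subterm of another.
\end{definition}

The set $\Num$ of numerals and the set $\Term$ of all closed $\LPA$-terms are not flat. The set $\Const$ of constants $\dot a$ is flat, and so is the set of $\LPA$-terms $\num a+0$.

\begin{definition}\label{def_ct}
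The theory $\CT^-[\Nm]$ extends $\PA$ with a predicate $T$, an axiom saying that $T$ holds only of sentences of the language of $\Nm$, and the following axioms, quantified over the closed terms and sentences of that language:
\begin{enumerate}
\item $T(s=t)\equiv \val s=\val t$.
\item $T\neg\phi\equiv\neg T\phi$.
\item $T(\phi\vee\psi)\equiv T\phi\vee T\psi$.
\item $T\exists v\theta\equiv\exists t\in\Nm\ T\theta(t)$.
\end{enumerate}
The theory $\CT^-$ is $\CT^-[\Num]$ with the \df{regularity axiom}: $T\phi(\bar s)\equiv T\phi(\bar t)$ whenever $\bar s,\bar t$ are coded sequences of closed terms with pointwise equal values. Adding $\Delta_0$-induction for formulae containing $T$ to these theories gives $\CT_0[\Nm]$ and $\CT_0$, respectively.
\end{definition}

The paper \cite{w} works with $\CT^-$, and \cite{c26} works with $\CT^-[\Num]$.

\subsection{The Tarski boundary}

The Tarski boundary separates the truth theories which are conservative over $\PA$ from those which are not. We are concerned with the following principles.

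\begin{definition}
\df{Propositional soundness} ($\PS$) states that every tautology is true. \df{Quantifier-free correctness} ($\QFC$) states that on quantifier-free sentences, $T$ agrees with the usual arithmetical truth definition. The \df{distributive law} ($\DL$) states that every sentence of the following form is true:
\[
\Bigl(\psi\vee(\phi\wedge\eta_1)\vee\ldots\vee(\phi\wedge\eta_c)\Bigr)\rightarrow\psi\vee\phi .
\]
\end{definition}

Clearly, $\DL$ is a special case of $\PS$. It is a standard fact that for $M\models\PA$, the structure $(M,T)$ satisfies $\Delta_0$-induction iff $T$ is \df{piecewise coded}, that is, each set $T\cap[0,c)$ is coded in $M$. A piecewise coded compositional predicate evaluates any Boolean combination according to a coded valuation. Hence $\CT_0[\Nm]$ proves all three principles.

\begin{theorem}[Wcisło \cite{w}]\label{th_w}
$\CT^-+\QFC+\PS$ is equivalent to $\CT_0$.
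\end{theorem}

\begin{theorem}[Cieśliński \cite{c26}]\label{th_c}
$\CT^-[\Num]+\PS$ is equivalent to $\CT_0[\Num]$.
\end{theorem}

Both results go back to the theorem of Enayat and Pakhomov \cite{ep} that correctness for long disjunctions implies $\Delta_0$-induction. We will use the following form of it, essentially due to Cieśliński, Łełyk and Wcisło \cite{clw}. Since we need it for arbitrary names, we include a proof in Appendix A.

\begin{proposition}\label{prop_outer}
Let $(M,T)\models\CT^-[\Nm]$. Suppose that for each $c\in M$ there is an $M$-definable operation $D$, sending sequences of at most $c$ sentences to sentences, such that:
\begin{itemize}
\item[(D1)] $D(\phi_0,\ldots,\phi_k)$ is true iff $D(\phi_0,\ldots,\phi_{k-1})$ or $\phi_k$ is true;
\item[(D2)] if $D(\bar\phi)$ is true, then some member of $\bar\phi$ is true.
\end{itemize}
Then $(M,T)\models\CT_0[\Nm]$.
\end{proposition}

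\subsection{Random valuations}

In \cite{clw}, a weak consequence of $\PS$ was proved conservative by making all long disjunctions true. We will instead make true every sentence which holds almost surely under certain random valuations. These valuations confuse each constant with many others, so that a formula cannot use a constant as an index into a long list of sentences.

\begin{definition}
Let $m\geq2$ and take $m$ new constant symbols, called \df{colours}. A \df{coloured atom} is an atom of $\LPA$ extended with the colours. We make the following choices uniformly and independently:
\begin{itemize}
\item for each number $a$, a colour $\pi(a)$;
\item for each coloured atom $z$ other than an equation between two colours, a sign $u(z)\in\{1,-1\}$.
\end{itemize}
An equation between two colours holds iff they are the same. Any other coloured atom $z$ holds iff $u(z)=1$.

Let $\phi$ be an $\LC$-sentence, possibly containing colours, and let $\phi^\pi$ result from replacing each $\dot a$ in $\phi$ with $\pi(a)$. We say that $\phi$ \df{holds} at $(\pi,u)$ if $\phi^\pi$ holds as a Boolean combination of coloured atoms. We identify $\phi$ with this event and write $P_m$ for probability.
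\end{definition}

Each sentence depends on finitely many choices, so $P_m(\phi)$ is a rational number, primitive recursive in $m$ and $\phi$. The definition therefore makes sense in any model of $\PA$, and elementary finite probability theory is available there.

From now on, $m$ and $n$ are standard, and ``finite'' means finite in the external sense. We write $p\approx q$ if $|p-q|<1/n$ for every standard $n>0$.

\begin{definition}
A sentence $\phi$ is \df{negligible} if $P_m(\phi)\approx0$ for all $m\geq 2$. A template $\phi(\bar x)$ is \df{null} if $P_m(\phi(\bar e))\approx0$ for all $m\geq 2$ and all tuples $\bar e$ of the $m$ colours.
\end{definition}

Negations of tautologies are negligible, and so is the disjunction of two negligible sentences.

\begin{proposition}\label{prop_null}
Let $\phi(x_1,\ldots,x_k)$ be a template of $M\models\PA$.
\begin{enumerate}
\item If $\phi$ is null, then $\phi(\bar a)$ is negligible for all $\bar a\in M$.
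\item If $M\preceq N$ and $\phi(\bar b)$ is negligible for some distinct $b_1,\ldots,b_k\in N\setminus M$, then $\phi$ is null.
\end{enumerate}
\end{proposition}

\begin{proof}
On the event $\pi(\bar a)=\bar e$, the sentences $\phi(\bar a)$ and $\phi(\bar e)$ are equivalent. There are only $m^k$ tuples $\bar e$, which proves the first part.

For the second part we may assume $k>0$. Suppose that $P_m(\phi(\bar e))\geq1/n$. Let $f$ be the indicator of $\phi(\bar e)$. For a tuple $\bar a$ of distinct numbers, let $X_{\bar a}$ be the indicator of $\pi(\bar a)=\bar e$; its mean is $p=m^{-k}$. Since $\E[fX_{\bar b}]\leq P_m(\phi(\bar b))\approx0$, we have
\[
\E[f\cdot(p-X_{\bar b})]\geq \frac p{2n}.
\]
The tuple $\bar b$ is disjoint from $M$. So by elementarity, for every $r\in\omega$ we can successively choose pairwise disjoint tuples $\bar a_1,\ldots,\bar a_r\in M$ satisfying the same inequality. The variables $X_{\bar a_i}$ are independent, so $\sum_i(p-X_{\bar a_i})$ has second moment at most $r$. The Cauchy--Schwarz inequality gives $(rp/2n)^2\leq r$, which fails for large $r$.
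\end{proof}

\section{The main results}

Our main theorem shows that Theorem \ref{th_c} fails for every flat system of names.

\begin{theorem}\label{th_main}
Let $\Nm$ be flat. Then every model of $\PA$ has an elementary extension which expands to a model of $\CT^-[\Nm]+\PS$. In particular, this theory is conservative over $\PA$.
\end{theorem}

Recall that a \df{full satisfaction class} on $M$ is a set of pairs $(\phi,\alpha)$ which obeys Tarski's clauses for all formulae $\phi$ and assignments $\alpha$ in $M$. Let $\phi[\alpha]$ result from replacing each free variable $v$ with the constant for $\alpha(v)$. The class is \df{extensional} if membership of $(\phi,\alpha)$ depends only on $\phi[\alpha]$. The next statement answers Question 2 of \cite{c26}.

\begin{cor}\label{cor_sat}
Every countable recursively saturated model of $\PA$, in the relational or the functional language, has an extensional full satisfaction class in which all propositional tautologies are satisfied by all assignments. Hence the compositional theory of satisfaction with propositional soundness is conservative over $\PA$.
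\end{cor}

\begin{proof}[Proof from Theorem \ref{th_main}]
Such a model is resplendent: any sentence which holds in an expansion of an elementary extension holds in an expansion of the model itself \cite[Chapter 15]{kaye}. So it carries a predicate $T$ satisfying $\CT^-[\Const]+\PS$. The set of pairs with $\phi[\alpha]\in T$ is an extensional full satisfaction class, and $\phi[\alpha]$ is a tautology whenever $\phi$ is.

For the relational language, identify its atomic formulae with the equations $x=y$, $x=0$, $Sx=y$, $x+y=z$, $x\times y=z$ and restrict the class. Any further relation symbols can be replaced with their definitions. Finally, every consistent extension of $\PA$ has a countable recursively saturated model, which gives conservativity.
\end{proof}

On the other side of the boundary, we have two strengthenings of Theorem \ref{th_w}. They are proved in Appendices A and B, respectively.

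\begin{theorem}\label{th_dl}
$\CT^-+\DL$ is equivalent to $\CT_0$.
\end{theorem}

\begin{theorem}\label{th_qfc}
For every system of names $\Nm$, the theory $\CT^-[\Nm]+\QFC+\PS$ is equivalent to $\CT_0[\Nm]$ and has the same arithmetical consequences as $\CT_0$. In particular, $\CT_0[\Term]$ is not conservative over $\PA$.
\end{theorem}

We will prove Theorem \ref{th_main} by building a truth predicate along an elementary chain. The difficulty is that a long sentence whose truth value has been fixed acquires new atoms in the next model. We have to show that the truth values of these atoms can still be chosen freely.

\begin{definition}
Let $M\preceq N$. A sentence of $N$ is \df{old} (over $M$) if it equals $\phi(\bar b)$ for a template $\phi$ of $M$ and some $\bar b\in N$. To start the chain, we also allow the \df{initial case}. Here there is no $M$, and the old sentences of $N$ are the Boolean combinations, of standard size, of equations $\dot a=\dot b$.
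\end{definition}

In either case, old sentences are closed under $\neg$ and $\vee$, and under passing to the immediate components of a negation or a disjunction. If $\exists v\theta$ is old, then so is $\theta(\dot a)$ for every $a\in N$.

For a finite $F\subseteq N$, let $I_F$ be the conjunction of $\dot0=\dot0$ and of all $\dot a\neq\dot b$ with distinct $a,b\in F$. This sentence is old, and it holds at $(\pi,u)$ iff $\pi$ is injective on $F$.

We call two atoms \df{similar} if they differ only in which constants $\dot a$ stand at their positions. A position at which they differ is a \df{discrepancy}. A \df{random atom coded in $M$} is a function in $M$ which assigns a coloured atom to each colouring of some coded set of numbers.

\begin{lemma}\label{lem_guess}
Let $M\preceq N$, and let $A$ be an atom of $N$ which is not old. There is a finite $F\subseteq N$ such that for every $m\geq 2$ and every random atom $Z$ coded in $M$,
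\[
P_m(I_F\text{ and }A^\pi=Z)\approx0 .
\]
\end{lemma}

\begin{proof}
For $B$ similar to $A$, let $F(B)$ be the set of $a$ such that $\dot a$ stands at a discrepancy, either in $A$ or in $B$. If there is such a $B\in M$ with $F(B)$ finite, fix one and put $F=F(B)$. Otherwise put $F=\emptyset$. Suppose that for some $m$ and $Z$, the probability in question is at least $1/n$.

We first show that $B$ exists. For an atom $C$, let $E_C$ be the event $C^\pi=Z$. Consider families of atoms in which $P_m(E_C)\geq1/n$ for each member $C$, and $P_m(E_C\cap E_{C'})<1/(2n^2)$ for distinct members $C,C'$. Such a family has fewer than $2n$ members, since otherwise a union of $2n$ events would have probability at least
\[
2-\binom{2n}{2}\frac1{2n^2}>1 .
\]
Take a maximal such family in $M$. By elementarity, it is maximal in $N$. As $A\notin M$, some member $C$ satisfies $P_m(E_A\cap E_C)\geq1/(2n^2)$. Therefore
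\[
P_m(A^\pi=C^\pi)\geq\frac1{2n^2}.
\]
In particular, $A$ and $C$ are similar. Join two elements of $F(C)$ by an edge if their constants face each other at a discrepancy. Then $A^\pi=C^\pi$ iff $\pi$ is constant on each component of this graph. There are no isolated vertices, so this has probability at most $m^{-|F(C)|/2}$. Hence $F(C)$ is finite, and $B$ exists.

For distinct $a,b\in F$, let $Q_{ab}$ be the set of positions where $B$ has $\dot a$ and $A$ has $\dot b$. Let $\mathcal Q$ be the finite family of nonempty sets $Q_{ab}$. We claim that $\mathcal Q\in M$.

Define a random family $\mathcal R$ as follows. If $B^\pi$ and $Z$ differ only in their colours, partition the positions at which they differ according to the ordered pair of colours found there. Otherwise let $\mathcal R=\emptyset$. The random variable $\mathcal R$ is coded in $M$. It takes at most $n$ values with probability at least $1/n$, so all these values lie in $M$. But if $\pi$ is injective on $F$ and $A^\pi=Z$, then $\mathcal R=\mathcal Q$. This proves the claim.

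Since $\mathcal Q$ is finite, each of its members is in $M$. For each $Q_{ab}\in\mathcal Q$, put a fresh variable at the positions $Q_{ab}$ of $B$. We obtain a template of $M$ which has $A$ as an instance. So $A$ is old, a contradiction.
\end{proof}

The next lemma provides the freedom we need. We write $\pm A$ for either of $A$, $\neg A$.

\begin{lemma}\label{lem_indep}
Let $M\preceq N$, or consider the initial case. Let $G$ be old, let $d\in N$, and let $H$ be a finite, possibly empty, conjunction of sentences of depth less than $d$. Let $A_1,\ldots,A_l$, where $l\in\omega$, be distinct atoms of depth $d$ which are not old. Then there is a finite $F$ such that for all $m\geq2$ and all choices of signs,
\[
P_m\Bigl(G\wedge H\wedge I_F\wedge\bigwedge_{i=1}^l\pm A_i\Bigr)\approx2^{-l}P_m(G\wedge H\wedge I_F).
\]
\end{lemma}

\begin{proof}
For each pair of distinct similar atoms $A_i,A_j$, choose a discrepancy and put both numbers found there into $F$. Then on the event $I_F$, the coloured atoms $z_i=A_i^\pi$ are distinct. None is an equation between two colours, since the atoms $\dot a=\dot b$ are old. For a fixed $\pi$, the sentence $H$ depends only on the signs of atoms of depth less than $d$. In the initial case $G$ depends only on $\pi$, so the two sides are equal.

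Now let $G=\phi(\bar b)$ with $\phi\in M$. Add to $F$ the sets given by Lemma \ref{lem_guess} for $A_1,\ldots,A_l$. Fix $m$ and $n$. Order the coloured atoms by depth, and within each depth by their codes.

For a colouring $\pi$ and a tuple of colours $\bar e$, let $f_{\pi,\bar e}(u)$ be the indicator of the event that $\phi(\bar e)$ holds at $(\pi,u)$. Consider its Fourier--Walsh expansion (see \cite[Chapter 1]{od}), and define the weight of a coloured atom $z$:
\[
f_{\pi,\bar e}(u)=\sum_J\widehat f_{\pi,\bar e}(J)\prod_{y\in J}u(y),\qquad
w_{\pi,\bar e}(z)=\sum_{\max J=z}\widehat f_{\pi,\bar e}(J)^2 .
\]
By Parseval's identity, the weights sum to at most $1$. So at most $n^2$ atoms have weight at least $1/n^2$. Since $\phi(\bar e)\in M$, for each $\bar e$ these atoms are among the values at $\pi$ of $n^2$ random atoms coded in $M$. There are finitely many tuples $\bar e$. Hence by Lemma \ref{lem_guess}, outside an event of infinitesimal probability, every $\pi$ satisfying $I_F$ has
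\[
w_{\pi,\bar e}(z_i)<1/n^2\quad\text{for all $\bar e$ and $i$.}
\]

Fix such a $\pi$ and take $\bar e=\pi(\bar b)$. Then $f=f_{\pi,\bar e}$ is the indicator of $G$. Let $h$ be the indicator of $H$. Conditionally on $\pi$, the probability on the left-hand side of the lemma is
\[
\E\Bigl[fh\prod_{i=1}^l\frac{1\pm u(z_i)}2\Bigr]
=2^{-l}\sum_{K\subseteq\{z_1,\ldots,z_l\}}\pm\,\E[fg_K],
\quad\text{where } g_K=h\prod_{y\in K}u(y).
\]
The empty set contributes $2^{-l}\E[fh]$. Suppose that $K\neq\emptyset$. The function $h$ depends only on atoms preceding all the $z_i$, so every set occurring in the expansion of $g_K$ has the same maximum as $K$. Since $|g_K|\leq1$, the Cauchy--Schwarz inequality yields
\[
\E[fg_K]^2\leq w_{\pi,\bar e}(\max K)<1/n^2 .
\]
So the conditional probability is within $1/n$ of $2^{-l}\E[fh]$. Averaging over $\pi$, we see that the two sides of the lemma differ by less than $2/n$. As $n$ was arbitrary, we are done.
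\end{proof}

Call a set $T$ of old sentences of $N$ \df{good} if it has no negligible member and satisfies axioms 1--4 of $\CT^-[\Const]$ for old sentences, with the quantifier in axiom 4 ranging over all constants of $N$. A good set is closed under finite conjunctions and contains every $I_F$.

\begin{lemma}\label{lem_step}
Let $T$ be good in $N$, over some $M\preceq N$ or in the initial case. Then there are $N'\succeq N$ and $T'\supseteq T$ such that $T'$ is good in $N'$ over $N$.
\end{lemma}

\begin{proof}
Consider the following theory with a new predicate $U$:
\begin{itemize}
\item[(a)] the elementary diagram of $N$, and $U(\phi)$ for each $\phi\in T$;
\item[(b)] axioms 2 and 3 for $U$;
\item[(c)] for each $d\in N$, the sentence $\Comp(d)$ saying that $U$ satisfies axioms 1 and 4 at all atoms of depth $d$;
\item[(d)] for each null template $\phi$ of $N$, the sentence $\forall\bar a\,\neg U(\phi(\bar a))$.
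\end{itemize}

Suppose that it has a model $(N',U)$. Let $T'$ consist of the members of $U$ which are old over $N$. Then $T\subseteq T'$. The depth of an old sentence belongs to $N$, so $T'$ satisfies the required axioms. Any member of $T'$ can be written as $\phi(\bar b)$, where $\phi\in N$ and the $b_i$ are distinct elements of $N'\setminus N$. If it were negligible, then $\phi$ would be null by Proposition \ref{prop_null}, contrary to (d). So $T'$ is good.

By compactness, it remains to find $U\subseteq N$ satisfying (a), (b), (d) and $\Comp(d_1),\ldots,\Comp(d_r)$, for given $d_1<\ldots<d_r$ with $r\in\omega$.

Call a set of sentences of $N$ \df{positive} if no finite conjunction of its members is negligible. A positive set stays positive after adding a suitable one of $\phi,\neg\phi$, and unions of chains of positive sets are positive. We construct positive sets
\[
T=\Gamma_0\subseteq\Gamma_1\subseteq\ldots\subseteq\Gamma_r
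\]
such that the sentences in $\Gamma_i\setminus T$ have depth at most $d_i$.

Given $\Gamma_{i-1}$, first extend it to a positive set $\Gamma$ by adding $\phi$ or $\neg\phi$ for each sentence $\phi$ of depth less than $d_i$. Then consider each atom $A$ of depth $d_i$ which is not old. Add $A$ if it is an equation between terms of equal value, or if $A=\exists v\theta$ and $\theta(\dot a)\in\Gamma$ for some $a\in N$. Otherwise add $\neg A$. Let $\Gamma_i$ be the result.

Up to rearrangement, a finite conjunction of members of $\Gamma_i$ has the form $G\wedge H\wedge\bigwedge_j\pm A_j$ considered in Lemma \ref{lem_indep}, with $G\in T$ and the conjuncts of $H$ in $\Gamma$. Take $F$ from that lemma. The sentence $G\wedge H\wedge I_F$ is a conjunction of members of $\Gamma$, so it is not negligible. By the lemma, neither is our conjunction. Hence $\Gamma_i$ is positive.

Let $U\supseteq\Gamma_r$ be a maximal positive set. It decides every sentence and has no contradictory finite subset, so it satisfies (b). It satisfies (d) by Proposition \ref{prop_null}. The axioms in $\Comp(d_i)$ hold by construction at atoms which are not old. They hold at old atoms because $U$ agrees with $T$ on old sentences, and these include all instances $\theta(\dot a)$ of an old atom $\exists v\theta$.
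\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
First let $\Nm=\Const$. Given $M_0\models\PA$, consider the initial case and let $T_0$ be the set of true old sentences. Such a sentence holds whenever $\pi$ is injective on its finitely many constants. For large $m$, this event has a standard positive probability. So $T_0$ is good.

Lemma \ref{lem_step} yields chains $M_0\preceq M_1\preceq\ldots$ and $T_0\subseteq T_1\subseteq\ldots$, with $T_{i+1}$ good in $M_{i+1}$ over $M_i$. Let $(M,T)$ be their union. The set $T_{i+1}$ decides all old sentences of $M_{i+1}$, and no $T_j$ contains both a sentence and its negation. Thus $T$ agrees with $T_{i+1}$ on these sentences, which include all sentences of $M_i$.

Any finitely many sentences of $M$ lie in some $M_i$. This gives axioms 1--3 and the right-to-left direction of axiom 4. Conversely, a true sentence $\exists v\theta\in M_i$ has a witness in $M_{i+1}$. Finally, if $\phi\in M_i$ is a tautology, then $\neg\phi$ is negligible, so $\phi\in T_{i+1}$. Hence $(M,T)\models\CT^-[\Const]+\PS$.

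Now let $\Nm$ be any flat system. Distinct occurrences of names in a formula $\phi$ are disjoint. Let $\phi^*$ result from replacing each occurrence of a name $t\in\Nm$ with the constant for $\val t$. By flatness, substituting $t\in\Nm$ for a variable creates no occurrences of names other than the substituted copies of $t$. Therefore
\[
(\theta(t))^*=\theta^*(\dot a),\quad\text{where }a=\val t .
\]
The translation also preserves values of terms, commutes with connectives and quantifiers, and sends tautologies to tautologies. So $\{\phi\mid\phi^*\in T\}$ satisfies $\CT^-[\Nm]+\PS$.
\end{proof}

By Theorem \ref{th_qfc}, the construction cannot in general secure $\QFC$, and the failure is easy to see. For nonstandard $d$, the conjunction of the true sentences $\dot0\neq\dot a$, $1\leq a\leq d$, has probability $(1-1/m)^d\approx0$. So it is false in our model.\footnote{Thus the overspill property for conjunctions from \cite{w2}, which for $\CT^-+\PS$ follows from Theorem \ref{th_c}, does not carry over to flat names. The rank argument in the preprint version of \cite{w2} cannot be used to transfer it, since the rank defined there depends on the propositional consequences of a sentence and not only on its truth value.}

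\section*{Appendix A: The strength of $\DL$}

We begin with the criterion for $\Delta_0$-induction. The first paragraph of the proof is the Yablo-style argument of \cite{clw}.

\begin{proof}[Proof of Proposition \ref{prop_outer}]
We first prove \df{sequential induction}: if $(\phi_i)_{i\leq c}$ is a coded sequence, $T\phi_0$ holds, and $T\phi_i$ implies $T\phi_{i+1}$ for all $i<c$, then every $\phi_i$ is true. Define in $M$
\[
\psi_j=\neg\phi_j\wedge\neg D(\psi_0,\ldots,\psi_{j-1}),\qquad j\leq c.
\]
Suppose that $\psi_j$ is true. Then $j>0$ and $\phi_{j-1}$ is false. By (D1), both $D(\psi_0,\ldots,\psi_{j-2})$ and $\psi_{j-1}$ are false, which contradicts the definition of $\psi_{j-1}$. So no $\psi_j$ is true. By (D2), each $D(\psi_0,\ldots,\psi_{j-1})$ is false, and therefore each $\phi_j$ is true.

Apply sequential induction to the initial parts of a long disjunction, and to their negations. It follows that a disjunction is true iff it has a true disjunct. Similarly, a true conjunction has only true conjuncts.

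Fix $c$. For $i<c$, let $\phi_i$ be $i$ if this is a sentence, and $0\neq0$ otherwise. For $j\leq c$ and $s<2^j$, let $\delta_{j,s}$ be the conjunction of $0=0$ and the sentences $\pm\phi_i$, $i<j$, with signs given by the bits of $s$. Put $\varepsilon_j=\bigvee_{s<2^j}\delta_{j,s}$. Then $\varepsilon_0$ is true. If $\varepsilon_j$ is true, then so is some $\delta_{j,s}$, hence one of its two extensions, and hence $\varepsilon_{j+1}$. By sequential induction, some $\delta_{c,s}$ is true. This $s$ codes $T\cap[0,c)$.
\end{proof}

As in \cite{w} and \cite{c26}, we now need formulae which select one member of a sequence. We choose them by interpolation, so that regularity turns all the failing selectors into one and the same sentence.

\begin{lemma}\label{lem_interp}
Provably in $\PA$, for every $c$ there are a number $K$ and terms $t_j(x,y)$, $j\leq c$, such that for all $a\leq c$, the value of $t_j(\num a,\num{c-a})$ is $K+c!$ if $a=j$, and $K$ otherwise.
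\end{lemma}

\begin{proof}
The integer polynomial
\[
p_j(x)=(-1)^{c-j}\binom cj\prod_{i\leq c,\ i\neq j}(x-i)
\]
equals $c!$ at $j$ and vanishes at the other $a\leq c$. On the line $x+y=c$, we have
\[
-x^k=\bigl((x+y)^k-x^k\bigr)-c^k,
\]
and the polynomial in parentheses has nonnegative coefficients. So on this line $p_j(x)=q_j(x,y)-K_j$, where $K_j$ and the coefficients of $q_j$ are natural numbers. Let $K=\max_jK_j$, and let $t_j$ be a term for $q_j+(K-K_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_dl}]
We already know that $\CT_0$ proves $\DL$. Let $(M,T)\models\CT^-+\DL$ and $c\in M$. With the notation of Lemma \ref{lem_interp}, let $\sigma_j(x,y)$ be the equation $t_j(x,y)=\num{K+c!}$. For $\bar\phi=(\phi_0,\ldots,\phi_{k-1})$ with $k\leq c$, put
\begin{align*}
R(x,y)&:=(0\neq0)\vee(\sigma_0\wedge\phi_0)\vee\ldots\vee(\sigma_{k-1}\wedge\phi_{k-1}),\\
D(\bar\phi)&:=\exists x\exists y\,\bigl(x+y=\num c\wedge R(x,y)\bigr).
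\end{align*}
Appending $\phi_k$ to the sequence adds an outermost disjunct $\sigma_k\wedge\phi_k$ to $R$, and $\sigma_k(\num k,\num{c-k})$ is true. So (D1) follows from the compositional axioms.

For (D2), assume that every $\phi_j$ is false, and fix $a\leq c$. We show that $R(\num a,\num{c-a})$ is false. By regularity, we may replace all the terms $t_j(\num a,\num{c-a})$ with the numerals of their values. Then every $\sigma_j$ with $j\neq a$ becomes the same false sentence $\num K=\num{K+c!}$.

If $a\geq k$, one application of $\DL$ shows that the disjunction is false. If $a<k$, then $\DL$ shows that the part preceding $\sigma_a\wedge\phi_a$ is false. As $\phi_a$ is false, so is the part $\psi$ ending with this disjunct. A second application of $\DL$, with this $\psi$, shows that the whole disjunction is false. We conclude by Proposition \ref{prop_outer}.
\end{proof}

\section*{Appendix B: The strength of $\CT^-[\Nm]+\QFC+\PS$}

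The equivalence in Theorem \ref{th_qfc} is proved as in \cite[Proposition 15]{clw}. To determine the arithmetical consequences, we use nonstandard partial truth definitions, an idea taken from \cite{wl}. Their free variable will occur in just one equation, which makes regularity automatic for them.

\begin{proof}[Proof of Theorem \ref{th_qfc}]
Let $(M,T)\models\CT^-[\Nm]+\QFC+\PS$. Put $D(\phi_0,\ldots,\phi_{k-1})=\exists xR(x)$, where
\[
R(x):=(x\neq x)\vee(x=\num0\wedge\phi_0)\vee\ldots\vee(x=\num{k-1}\wedge\phi_{k-1}).
\]
Since every number has a name, (D1) holds. For (D2), assume that all $\phi_i$ are false, and let $t\in\Nm$ have value $a$. By $\QFC$, the conjunction $H$ of $t=t$ and all $t\neq\num i$ with $i<k$, $i\neq a$, is true. The sentence $H\wedge\neg\phi_a\rightarrow\neg R(t)$, with $\neg\phi_a$ omitted if $a\geq k$, is a tautology. So $R(t)$ is false. By Proposition \ref{prop_outer}, $(M,T)\models\CT_0[\Nm]$. The converse implication was noted in Section 2.

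It remains to show that $M\models\PA$ expands to a model of $\CT_0[\Nm]$ iff it expands to a model of $\CT_0$. Given a model of $\CT_0$, read each $\dot a$ as $\num a$. By regularity, we obtain a model of $\CT_0[\Nm]$.

Conversely, let $(M,T)\models\CT_0[\Nm]$. Since $T$ is piecewise coded, sequential induction holds. Let $\Phi(x)$ be a standard formula, with an additional predicate $X$, which says that $x$ is an $\LPA$-sentence of one of the following kinds:
\begin{itemize}
\item an equation between terms of equal value;
\item $\neg\psi$, where $\psi\notin X$;
\item $\psi\vee\eta$, where $\psi\in X$ or $\eta\in X$;
\item $\exists v\theta$, where $\theta(\num a)\in X$ for some $a$.
\end{itemize}
Up to logical equivalence, we may assume that in any standard formula $\Psi$ the predicate $X$ occurs only as $X(z)$, for one fixed variable $z$. Let $\Psi^\Theta$ result from replacing $X(z)$ with $\Theta(z)$. Define in $M$
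\[
\Theta_0(z):=(z\neq z),\qquad\Theta_{d+1}(z):=\exists x\,\bigl(x=z\wedge\Phi^{\Theta_d}(x)\bigr).
\]
The variable $z$ is free in $\Theta_{d+1}$ only in the displayed equation. So by the compositional axioms, for every $d$ the truth value of $\Theta_d(t)$ depends only on $\val t$. Put $X_d=\{a\mid T\Theta_d(\num a)\}$. External induction on a standard formula $\Psi$ now gives, for all closed terms $\bar t$,
\begin{equation}\label{eq_disq}
T\Psi^{\Theta_d}(\bar t)\quad\text{iff}\quad(M,X_d)\models\Psi(\val{\bar t}).
\end{equation}
This has two consequences. First, $X_{d+1}$ is the set defined by $\Phi$ in $(M,X_d)$. Second, every set definable in $(M,X_d)$ is piecewise coded, so this structure satisfies full induction.

Let $|\phi|$ be the number of connectives and quantifiers in $\phi$. We claim that $X_d$ and $X_{d+1}$ agree on sentences with $|\phi|<d$. This is vacuous for $d=0$. It passes from $d$ to $d+1$, since $\Phi(\phi)$ consults $X$ only on sentences $\psi$ with $|\psi|<|\phi|$. By \eqref{eq_disq}, the claim for $d$ is equivalent to the truth of a sentence computed from $d$. So sequential induction proves it for all $d$. A second use of sequential induction shows that for a fixed $\phi$, membership in $X_d$ is the same for all $d>|\phi|$.

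Let $T'=\{\phi\mid\phi\in X_{|\phi|+1}\}$. By the above, $T'$ satisfies the axioms of $\CT^-[\Num]$. It is piecewise coded, being the preimage of $T$ under an $M$-definable function. On sentences with $|\phi|<d$, it agrees with the fully inductive set $X_d$. Hence the usual induction on $|\phi|$, carried out in $(M,X_d)$, proves regularity for these sentences. Since $d$ is arbitrary, $(M,T')\models\CT_0$.
\end{proof}

\end{document}
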